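# Rationality problem for algebraic tori of dimensions 6 and 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a retract rational algebraic torus of dimension at most $7$ is stably rational if and only if none of six explicit lattices occurs in its character lattice. Both implications fail in dimension $8$. We deduce that exactly $350$ conjugacy classes of finite subgroups of $\mathrm{GL}(6,\mathbb Z)$ give tori which are retract but not stably rational. This extends the lists of $7$ and $25$ classes obtained by Hoshi and Yamasaki in dimensions $4$ and $5$. For exactly one of the $350$ classes the square of the torus is stably rational, which cannot happen in lower dimension.

## 1. Introduction

Let $T$ be an algebraic torus of dimension $n$ over a field $k$, with minimal splitting field $L$ and character lattice $M$. We identify $G=\mathrm{Gal}(L/k)$ with a finite subgroup of $\mathrm{GL}(n,\mathbb Z)$. The torus is *stably $k$-rational* if its product with some affine space is $k$-rational. It is *retract $k$-rational* if the identity of a dense open subset factors through an open subset of an affine space.

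A direct summand of a permutation lattice is called *invertible*. By theorems of Endo–Miyata, Voskresenskii and Saltman, $T$ is stably (resp. retract) $k$-rational if and only if the flabby class $[M]^{fl}$ is zero (resp. invertible); see [HY17, Theorem 1.17]. For finite $k$ we take this as the definition of retract rationality.

We write $D_m$, $Q_{4m}$ and $F_{pe}=C_p\rtimes C_e$ for the dihedral, generalized quaternion and Frobenius groups of orders $2m$, $4m$ and $pe$. Let $I_m$ be the kernel of the sum map $\mathbb Z^m\to\mathbb Z$, let $J_m=I_m^\circ$ be its dual, and put $\omega=\zeta_3$.

**Theorem 1.1** (Voskresenskii, Kunyavskii; see [HY17, Theorems 1.1, 1.2]). *Tori of dimension at most $2$ are $k$-rational. In dimension $3$, fifteen classes are not retract $k$-rational and the others are $k$-rational. The fifteen include the $C_2^2$-lattice $J_4$ and the faithful indecomposable lattices of $C_2^3$ and $C_4\times C_2$.*

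**Theorem 1.2** (Hoshi and Yamasaki [HY17, Theorems 1.9, 1.12, 1.27, 1.28]). *In dimension $4$ (resp. $5$), exactly $7$ (resp. $25$) classes are retract but not stably $k$-rational. Their flabby classes have infinite order. The seven groups in dimension $4$ are $C_3\rtimes C_8$ and the subgroups $F_{20}$ (two classes), $C_2\times F_{20}$, $S_5$ (two classes) and $C_2\times S_5$ of $\mathrm{Aut}(J_5)=C_2\times S_5$.*

Hoshi and Yamasaki also list all classes which are not retract rational. They decide retract rationality by solving a linear system, and prove stable rationality by searching for lattice isomorphisms with GAP. Lemire [Lem15] gave proofs without a computer for the exceptional cases in dimension $4$. Kresch and Tschinkel [KT26] gave an algorithm deciding whether one given lattice is stably permutation. We know of no earlier classification beyond dimension $5$.

**Definition 1.3.** Let $\Lambda=\{(a,b,c)\in\mathbb Z^3\mid a+b+c\text{ even}\}$ and $\varrho(a,b,c)=(-b,a,c)$. Define $X_1,\dots,X_6$ by Table 1.

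*Table 1: the six lattices*

| | Lattice | Rank | Group |
|---|---|---|---|
| $X_1$, $X_2$ | $\mathbb Z[\zeta_5]$, $(1-\zeta_5)^2\mathbb Z[\zeta_5]$ | 4 | $F_{20}=\langle\zeta_5\rangle\rtimes\mathrm{Gal}(\mathbb Q(\zeta_5)/\mathbb Q)$ |
| $X_3$, $X_4$ | $\mathbb Z[\zeta_7]$, $(1-\zeta_7)^2\mathbb Z[\zeta_7]$ | 6 | $F_{21}=\langle\zeta_7\rangle\rtimes\mathrm{Gal}(\mathbb Q(\zeta_7)/\mathbb Q(\sqrt{-7}))$ |
| $X_5$ | a faithful lattice (GAP ID $(4,33,2,1)$) | 4 | $C_3\rtimes C_8$ |
| $X_6$ | $\mathbb Z[\omega]\otimes\Lambda$ | 6 | $Q_{12}\times C_2=\langle\omega\otimes1,\ \mathrm{conj}\otimes\varrho,\ -1\rangle$ |

We say that $X_i$ *occurs* in $M$ if some subgroup $H\le G$ acts faithfully on a saturated $H$-sublattice of $M$, as a matrix group conjugate to the one given for $X_i$. In other words, $T$ has the corresponding quotient torus over $L^H$.

**Theorem 1.4** (Stably rational classification in dimension at most 7). *Let $T$ be a retract $k$-rational torus of dimension $n\le7$.*

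(i) *$T$ is stably $k$-rational if and only if none of $X_1,\dots,X_6$ occurs in $M$.*

(ii) *$[M]^{fl}$ has order $2$ if and only if $X_6$ occurs and $X_1,\dots,X_5$ do not.*

(iii) *$[M]^{fl}$ has infinite order if and only if one of $X_1,\dots,X_5$ occurs.*

Let $\Omega=\bigwedge^2I_5$, and let $\Omega_0\subset\Omega$ consist of the vectors of even norm.

**Theorem 1.5** (Dimension 6). *A torus of dimension $6$ is retract but not stably $k$-rational if and only if $G$ belongs to one of the $350$ conjugacy classes in Tables 2 and 3. The flabby class has order $2$ for $X_6$ and infinite order in the other $349$ cases.*

*Table 2: $M=A\oplus B$, with $\operatorname{rank}A=4$ and $G$ acting on $A$ through a group $G_1$ of Theorem 1.2 (322 cases)*

| $G_1$ | $F_{20}$ | $C_2\times F_{20}$ | $S_5$ | $C_2\times S_5$ | $C_3\rtimes C_8$ |
|---|---|---|---|---|---|
| Classes | $31+31$ | $84$ | $30+30$ | $82$ | $34$ |

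*Table 3: $M$ indecomposable (28 cases)*

| $M$ | $G$ | Classes |
|---|---|---|
| non-split extension of $\mathbb Z[i]$ by $J_5$ | $F_{20}$ (two), $C_2\times F_{20}$ | 3 |
| $\Omega^\circ$ | $S_5$ (two), $C_2\times S_5$ | 3 |
| $\Omega_0^\circ$ | $S_5$ (two) | 2 |
| $X_3=J_7$ | $F_{21}\le G\le C_2\times S_7$ | 12 |
| $X_4$ | $F_{21}\le G\le C_2\times F_{42}$ | 5 |
| non-split extension of $I_3$ or $J_3$ by $X_5$ | $C_3\rtimes C_8$ | 2 |
| $X_6$ | $Q_{12}\times C_2$ | 1 |

The range of Theorem 1.4 is optimal.

**Proposition 1.6.** *Both implications in Theorem 1.4 (i) fail in dimension $8$.*

For every other class in dimension $6$, stable and retract rationality are therefore equivalent. They are decided by the linear test [HY17, Algorithm F2] on Sylow $2$- and $3$-subgroups. We do not count how many classes pass that test, and we do not address $k$-rationality.

The proof of Theorem 1.4 uses no computer calculation. Its framework, which separates local invariants from a class group, is due to Dress [Dre69, Dre75] and Endo–Miyata [EM75]. The main additional tool is a bound on the size of local resolutions (Lemma 2.4). Theorem 1.5 also uses Theorems 1.1 and 1.2 and the known irreducible maximal finite subgroups of $\mathrm{GL}(n,\mathbb Z)$ for $n\le6$.

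Section 2 contains preliminaries. Sections 3 and 4 treat the local invariants, and Section 5 treats the class group. The three results above are proved in Sections 6–8.

## 2. Preliminaries: resolutions and species

Throughout, $N=M^\circ$, $N_p=N\otimes\mathbb Z_p$ and $V=N\otimes\mathbb Q\simeq M\otimes\mathbb Q$. For an element or subgroup $R$, the invariant complement of $V^R$ is $[V,R]$. We use the following standard facts.

- **(F1)** A finite order $m$ of an element of $\mathrm{GL}(7,\mathbb Q)$ satisfies $\varphi(m)\le6$ or $m\in\{15,20,24,30\}$. The odd part of the order of a finite subgroup divides $3^4\cdot5\cdot7$. There is no element of order $8$ in $\mathrm{GL}(3,\mathbb Q(\omega))$.
- **(F2)** Every $\mathbb Q$-representation of a $2$-group is a signed permutation representation [Ser07]. Every rational-valued character of a $3$-group is a virtual permutation character (Roquette, Ritter, Segal).
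- **(F3)** If $h$ has finite order and acts on a line over a cyclotomic field semilinearly for complex conjugation, then $h^2=1$. Indeed, $h^2$ is a totally positive root of unity.

A *resolution* of $N$ is an exact sequence $0\to E_1\to E_0\to N\to0$ with $E_0,E_1$ invertible. We call $N$ *resolvable* if it has one, and use the same terms over $\mathbb Z_p$. Signed permutation lattices are resolvable.

**Lemma 2.1.** *$T$ is retract $k$-rational if and only if $N$ is resolvable. This holds if and only if each $N_p$ is resolvable over a Sylow $p$-subgroup. The last condition passes to direct summands, and it is automatic if the Sylow subgroup is cyclic.*

*Proof.* Dualize a flabby resolution of $M$ to get $0\to C\to E\to N\to0$ with $E$ permutation and $C$ coflabby. Extensions of invertible lattices by coflabby ones split. By Schanuel's argument, $N$ is therefore resolvable if and only if $C$ is invertible, both globally and $p$-adically. Invertibility of $C$ means that a coflabby resolution of $C$ splits, and this is tested $p$-adically on Sylow subgroups. For cyclic groups see [EM75, Theorem 1.5]. ∎

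Let $A(G)$ be the Grothendieck group of invertible lattices. Let $B(G)$ be the Burnside ring, or its image in $A(G)$. The numbers $|Y^K|$ are the *marks* of $Y\in B(G)$. For a sign character $\lambda:G\to\{\pm1\}$, let $\tilde\lambda\in B(G)$ be the $G$-set $\{\pm1\}$ minus a point.

For resolvable $N$, the class
$$\chi(N)=[E_0]-[E_1]\in A(G)$$
is well defined by Schanuel's argument. Its image $\bar\chi(N)$ in $A(G)/B(G)$ has the same order as $[M]^{fl}$.

**Lemma 2.2.** *Let $N$ be resolvable and $K\trianglelefteq G$. Then $N^K$ is resolvable and $\chi(N^K)=[E_0^K]-[E_1^K]$. If $K$ is a cyclic Sylow $p$-subgroup, then $N/N^K$ is resolvable and $\chi(N)=\chi(N^K)+\chi(N/N^K)$.*

*Proof.* The first assertion follows from $H^1(K,E_1)=0$. In the second, $N\to N/N^K$ splits at every prime other than $p$, so $N/N^K$ is resolvable by Lemma 2.1. For $H\le G$ the group $H^1(H,N^K)$ has no $p$-torsion. Hence $N^H\to(N/N^K)^H$ is onto for all $H$. Maps from invertible lattices to $N/N^K$ therefore lift to $N$, and the horseshoe lemma applies. ∎

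A group $K=P\rtimes\langle c\rangle$, with $P$ a $p$-group and $c$ of order prime to $p$, is *$p$-hypoelementary*. A group which is $p$-hypoelementary for two primes is cyclic. An invertible $\mathbb Z_pK$-lattice decomposes as $E=E'\oplus E''$, where $P$ acts trivially on $E'$ and $E''|_P$ is a permutation lattice without orbits of size one. Its *species* is
$$s_{P,c}(E)=\operatorname{tr}(c\mid E').$$
We recall the following from the theory of $p$-permutation modules [Ben91, §5.5], [Bro85].

- **(S1)** (Conlon.) An invertible $\mathbb Z_pG$-lattice is determined by its species at all $p$-hypoelementary subgroups.
- **(S2)** $s_{P,c}(\mathbb Z_p[Y])=|Y^K|$. If $K$ is cyclic and $P=\langle u\rangle$, then $s_{P,c}(E)=\operatorname{tr}(uc\mid E)$.
- **(S3)** Let $P$ be a normal $p$-subgroup of $H$. An indecomposable invertible $\mathbb Z_pH$-lattice has a *type* $D\le P$, unique up to $H$-conjugacy. It is induced from a lattice for the stabilizer of the $P$-class of $D$ whose restriction to $P$ is a multiple of $\mathbb Z_p[P/D]$.
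- **(S4)** Let $K=P\rtimes C$ be $p$-hypoelementary. Let $C_D\le C$ be the stabilizer of the $P$-class of $D$, and choose $D$ in its class to be normalized by $C_D$. The indecomposables of type $D$ are the lattices $\mathrm{Ind}_{D\rtimes C_D}^KU$, with $U$ an irreducible $\mathbb Z_pC_D$-lattice.

**Lemma 2.3.** *If $K$ is $p$-hypoelementary, a virtual invertible $\mathbb Z_pK$-lattice with rational species is a virtual permutation lattice.*

*Proof.* Write it as $\sum_D\mathrm{Ind}\,U_D$ by (S4), with $U_D$ virtual. Galois conjugation of the characters of the $U_D$ conjugates the species. By (S1) these characters are rational. As $C_D$ is cyclic, they are virtual permutation characters. ∎

**Lemma 2.4.** *Let $H$ have a normal Sylow $p$-subgroup $P$, and let $N_p$ be resolvable of rank $n$. There is a resolution over $\mathbb Z_pH$ in which the $P$-orbits of a permutation basis of $E_1$ can be matched injectively with strictly larger orbits of $E_0$. In particular*
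$$\operatorname{rank}E_1\le\frac n{p-1},\qquad \operatorname{rank}E_0\le\frac{pn}{p-1}.$$

*Proof.* Choose $\iota:E_1\to E_0$ with $E_0$ of minimal rank. We claim that no component $\mathbb Z_p[P/D]\to\mathbb Z_p[P/D']$ of $\iota$ is an isomorphism.

Otherwise $\iota$ has nonzero image $\bar\iota$ in the semisimple ring $\mathrm{End}_P(E_0\oplus E_1)/\mathrm{rad}$. Choose $\pi:E_0\to E_1$ with $\bar\iota\bar\pi\bar\iota=\bar\iota$. By averaging over $H/P$ we may take $\pi$ to be $H$-linear. Then $\bar\pi\bar\iota$ is a nonzero idempotent. By Fitting's lemma, $\iota$ maps a nonzero $H$-summand of $E_1$ isomorphically onto a summand of $E_0$. This contradicts minimality.

Since $\iota$ is injective modulo $p$, its matrix on the orbit sums has a maximal minor which is nonzero modulo $p$. This gives an injective matching whose components are nonzero on socles modulo $p$. These components are injective modulo $p$ and are not isomorphisms. Hence the matched orbits are strictly larger, and $\operatorname{rank}E_0\ge p\operatorname{rank}E_1$. ∎

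Let $\mathcal C(G)\subset A(G)$ consist of the classes which vanish over every $\mathbb Z_p$. Let $O^q(H)$ be the smallest normal subgroup of $H$ of $q$-power index. The next lemma is a form of Dress induction.

**Lemma 2.5.** *Let $x\in A(G)$. Suppose that for every prime $q$ and every $H\le G$ with $J=O^q(H)$ hypoelementary, there is $Y\in B(H)$ such that*
$$s_{P,c}(x)=|Y^K|\quad\text{whenever }J\le K=P\rtimes\langle c\rangle\le H.\tag{1}$$
*Then $x\in B(G)+\mathcal C(G)$.*

*Proof.* Taking $H=K$ shows that $s_{P,c}(x)$ is an integer $f(K)$ depending only on $K$. Fix $q$ and a hypoelementary $J=O^q(J)$. Let $H/J$ be a Sylow $q$-subgroup of the normalizer of $J$ modulo $J$.

By [Dre69], $B(G)_{(q)}$ has an idempotent $e_J$ whose mark at $K$ is $1$ if $O^q(K)$ is conjugate to $J$, and $0$ otherwise. The ring $e_JB(G)_{(q)}$ is local. The element $u=e_J[G/H]$ is a unit in it, because its mark at $H$ is prime to $q$.

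For hypoelementary $K$ with $O^q(K)$ conjugate to $J$, the mark of $\mathrm{Ind}_H^GY$ is $|(G/H)^K|f(K)$. So $u^{-1}\mathrm{Ind}_H^GY$ has mark $f(K)$ there. Summing over the classes of $J$ realizes $f$ in $B(G)_{(q)}$. This holds for all $q$, so $f$ is realized in $B(G)$. Now apply (S1). ∎

## 3. Elements of order 3, 5 and 7

In Sections 3 and 4, $N$ is resolvable of rank at most $7$. For $\sigma\in G$ of prime order $p$, put $N(\sigma)=N/N^\sigma$. Its dual is $M\cap[V,\sigma]$. If $p=5$ or $7$, the normalizer of $\langle\sigma\rangle$ acts on $N(\sigma)/(1-\sigma)N(\sigma)\simeq\mathbb F_p$ by a character $\lambda_\sigma$, which we lift to $\mathbb Z_p^\times$. Consider the condition

**(∗)** *If $\sigma$ has order $5$ or $7$, then $\lambda_\sigma^2=1$. If $\sigma$ has order $3$, no element normalizing $\langle\sigma\rangle$ acts on $[V,\sigma]$ with order $8$.*

**Lemma 3.1.** *Condition (∗) holds if and only if none of $X_1,\dots,X_5$ occurs.*

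*Proof.* Let $(p,e)=(5,4)$ or $(7,3)$. By Hilbert's Theorem 90, a faithful $F_{pe}$-lattice of rank $p-1$ is a $C_e$-stable ideal of $\mathbb Z[\zeta_p]$. The fixed field has class number one, so the lattice is isomorphic to $(1-\zeta_p)^j\mathbb Z[\zeta_p]$ with $0\le j<e$. Its dual has exponent $2-p-j$. Thus $\lambda_\sigma=\tau^{1-j}$, where $\tau$ gives the action on $\langle\sigma\rangle$. So $\lambda_\sigma^2\ne1$ exactly for $j=0,2$.

Conversely, suppose $\lambda_\sigma^2\neq1$. Choose $h$ of prime power order with $\lambda_\sigma(h)$ of order $e$. Elements centralizing $\sigma$ act on $N(\sigma)$ through $\pm\langle\sigma\rangle$. Elements inverting $\sigma$ act as involutions by (F3). Hence $h$ acts with order $e$ on both $\langle\sigma\rangle$ and $N(\sigma)$. Also $h^e=1$ on $V^\sigma$, which has dimension at most $8-p$. So $\langle\sigma,h\rangle\simeq F_{pe}$, and one of $X_1,\dots,X_4$ occurs.

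Let $\sigma$ have order $3$, and let a $2$-element $h$ normalizing $\langle\sigma\rangle$ act on $[V,\sigma]$ with order $8$. By (F1), $h$ has order $8$ and inverts $\sigma$. Then $\ker(h^4+1)$ gives an occurrence of $X_5$. The converse is clear. ∎

**Lemma 3.2.** *Let $H=\langle\sigma,w\rangle\times\{\pm1\}\le\mathrm{GL}(6,\mathbb Z)$, where $\sigma$ has order $3$ and $w$ has order $4$ and inverts $\sigma$. Suppose that $\sigma$ fixes no nonzero vector and that $A=\ker(w^2+1)$ has rank $4$. If $A$ is not a direct summand, then $H$ is conjugate to the group of $X_6$.*

*Proof.* The lattice $A$ is a module over the maximal order $\mathbb Z[\sigma,w]$ of the quaternion algebra $(-1,-3)_{\mathbb Q}$. This order has class number one, so $A$ is free. After replacing $w$ by $-w$ if necessary, the quotient $B=\mathbb Z^6/A$ is $\mathbb Z[\omega]$ with $w$ acting by conjugation.

The central element $w^2$ acts by $-1$ on $A$ and by $1$ on $B$. So $2$ kills the extension group, and
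$$\mathrm{Ext}^1_H(B,A)\simeq\mathrm{Hom}_H(B/2B,A/2A).\tag{2}$$
Here $A/2A\simeq M_2(\mathbb F_2)\simeq(B/2B)^2$. Right multiplication by $\sigma$ permutes the three nonzero classes transitively. Thus there is only one such group up to conjugacy, and $X_6$ satisfies the hypotheses. ∎

In particular $X_6$ is conjugate to its dual.

Now let $\sigma$ have order $3$, let $W$ be a $2$-subgroup normalizing $\langle\sigma\rangle$, and let $W_0=C_W(\sigma)$. By Lemma 2.2 and (S4), there is a unique $Z\in B(W_0)$ with
$$\chi(N(\sigma))_2=\mathbb Z_2[\omega]\otimes Z\quad\text{over }\langle\sigma\rangle\times W_0.\tag{3}$$
It is $W$-invariant, and $s_{S,\sigma}(\chi(N(\sigma)))=-|Z^S|$ for $S\le W_0$.

**Lemma 3.3.** *Assume (∗).*

(i) *Every $\mathbb Q_3W$-summand of $[V,\sigma]\otimes\mathbb Q_3$ is defined over $\mathbb Q$.*

(ii) *$2Z\in\mathrm{Res}\,B(W)$. If $X_6$ does not occur, then $Z\in\mathrm{Res}\,B(W)$.*

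*Proof.* Replace $W$ by its image on $V'=[V,\sigma]$. This is a $\mathbb Q(\omega)$-space of dimension at most $3$. By (3), the $\mathbb Q(\omega)$-character of $W_0$ on it is that of $Z$. Hence $V'|_{W_0}$ is obtained from a $\mathbb Q$-representation by extension of scalars. If $W=W_0$, both assertions follow, since a finite $2$-subgroup of $\mathrm{GL}(3,\mathbb Q)$ lies in $D_4\times C_2$.

Let $w\in W\setminus W_0$. Then $2Z=\mathrm{Res}\,\mathrm{Ind}\,Z$. The irreducible $\mathbb Q$-representations of $\langle\sigma\rangle\rtimes W$ have $2$-power degree. So $V'$ is a sum of stable $\mathbb Q(\omega)$-lines and at most one irreducible plane. On the lines $W$ acts through an elementary abelian group, by (F3). On the plane, the image $\bar W_0$ of $W_0$ is a subgroup of $D_4$, and there are four cases.

(a) *$\bar W_0=D_4$.* If $w$ induced an outer automorphism, $wt$ would have order $8$ for a reflection $t$. So we may choose $w$ centralizing $\bar W_0$. It is then a scalar times complex conjugation, and $w^2=1$.

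(b) *$\bar W_0=\langle i\rangle\simeq C_4$.* We have $w^2=\pm1$ by (∗). If $w$ centralizes $i$, then $w$ or $iw$ is an involution. Otherwise $w^2=1$ by (F3), applied over $\mathbb Q(\zeta_{12})$.

(c) *$\bar W_0$ is elementary abelian and contains a reflection $t$.* Then $w$ interchanges the eigenlines of $t$. Thus $w^2=\pm1$ and $(wt)^2=-w^2$, so $w$ or $wt$ is an involution.

(d) *$\bar W_0$ is scalar.* Irreducibility forces $w^2=-1$.

In every case $W$ acts on each constituent through a subgroup of $D_4\times C_2$. All $\mathbb Q_3$-representations of such groups are defined over $\mathbb Q$. This proves (i).

Outside case (d), we may choose $w$ to be an involution, with either $W_0$ abelian or $w$ central. Then $Z$ is a combination of elements
$$[W_0/S]+[W_0/S^w]=\mathrm{Res}[W/S]$$
and of elements $[W_0/S]=\mathrm{Res}[W/S\langle w\rangle]$ with $S^w=S$.

In case (d), $W$ is abelian. The group $W_0$ acts on the plane by a sign character $\mu$. It acts on the remaining line by a sign character $\nu$ which extends to a sign character of $W$; omit $\nu$ if there is no such line. If $W_0=\langle w^2\rangle$, then $Z$ is determined by its character. In that case, and also when $N(\sigma)$ is the sum of the eigenlattices of $w^2$, we get $Z=2\tilde\mu+\tilde\nu\in\mathrm{Res}\,B(W)$.

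Otherwise $W=\langle w\rangle\times\{\pm1\}$, and Lemma 3.2 identifies $N(\sigma)^\circ$ with $X_6$. The kernel of the original group $W$ on $V'$ acts faithfully on $V^\sigma$, of dimension at most $1$. It is therefore a direct factor, and $X_6$ occurs. ∎

Suppose next that $H\le G$ has a normal Sylow $p$-subgroup $R\ne1$. Take a resolution as in Lemma 2.4. Write $E_i=E_i'\oplus E_i''$, separating the trivial and nontrivial $R$-orbits by (S3), and put $U_i=(E_i'')^R$. The function $c\mapsto s_{R,c}(\chi(N))$ is the virtual character
$$\theta_R=[E_0']-[E_1']=[N^R]-[U_0]+[U_1]\tag{4}$$
of $H/R$.

If $R=\langle\sigma\rangle$ has order $p$, then $U_1=0$, $E_0''\simeq\mathbb Z_p[R]\otimes U_0$ and $N(\sigma)_p\simeq E_0''/U_0$. For $p=5,7$ this gives $U_0=\lambda_\sigma$. For $p=3$ it gives, on a complement to $R$,
$$[V,\sigma]\otimes\mathbb Q_3\simeq U_0\otimes(1\oplus\varepsilon)\otimes\mathbb Q_3,\tag{5}$$
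where $\varepsilon$ is the sign character of the action on $R$.

**Lemma 3.4.** *Assume (∗). If $p$ is odd and $H/R$ is hyperelementary, then $\theta_R$ is a virtual permutation character.*

*Proof.* We treat the terms of (4). If $p\ge5$, then $\dim V^R\le3$. If $p=3$, then $\dim V^R\le5$, and $H/R$ acts on $V^R$ through a $2$-group or through a group with a normal $C_5$. The latter lies in $(\pm F_{20})\times\{\pm1\}$. In all cases $V^R$ is a sum of signed permutation representations and sign twists of $I_3\otimes\mathbb Q$ or $I_5\otimes\mathbb Q$. This settles $[N^R]$, and with (∗) it settles $p\ge5$.

Let $p=3$. Then $\operatorname{rank}E_1\le3$ and $\operatorname{rank}E_0\le10$, so $U_1$ is zero or a sign character, and $\operatorname{rank}U_0\le3$. If the nontrivial orbits of $E_0$ are pairwise non-isomorphic, then $U_0$ is a signed permutation lattice by (S3).

Otherwise a single subgroup $D$ of index $3$ occurs at least twice as a stabilizer. Let $U$ be the corresponding summand of $U_0$. Its complement has rank at most one. There is no orbit of size $9$, so $R$ acts trivially on $E_1$. Hence the part $V''$ of $V$ on which $R$ acts with kernel $D$ has dimension at least $4$.

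On the complement of $V''$, the group $R$ acts through a group of order at most $3$. So there is a subgroup $\langle\sigma\rangle\trianglelefteq H$ of order $3$ with $[V,\sigma]=V''$: take $R$ if $D=1$, and the kernel on that complement otherwise. As in (5), $U\otimes\mathbb Q_3$ is a summand of $V''\otimes\mathbb Q_3$ for a complement to $R$. This complement acts on $U$ through a $2$-group, since $|\mathrm{GL}(3,\mathbb F_3)|=2^5\cdot3^3\cdot13$. Apply Lemma 3.3 (i) to its Sylow $2$-subgroup, and then (F2). ∎

## 4. Realization of the species as marks

**Proposition 4.1.** *Assume (∗). Put $d=2$ if $X_6$ occurs and $d=1$ otherwise. Then $d\chi(N)\in B(G)+\mathcal C(G)$.*

*Proof.* We use induction on the rank and verify (1) for $x=d\chi(N)$. Let $q,H,J$ be as in Lemma 2.5. Species commute with inflation, so we may always pass to the image of a group on a lattice.

**Step 1.** The case where $q=2$ and $J$ is cyclic.

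Here $H=J\rtimes W$ with $W$ a $2$-group and $|J|\in\{1,3,5,7,9,15\}$. Apply Lemma 2.2 to the Sylow subgroups of $J$. This reduces us to lattices on which $J$ acts trivially, and to lattices on which it acts through a group of order $m\in\{3,5,7,9\}$ with only faithful characters. Lemma 2.3 handles the first kind.

For the second kind, pass to the image group and put $W_0=C_W(J)$. We must match the $2$-adic species at $J\times S$ for $S\le W_0$, and the values $\theta_J(w)$ at $J\rtimes\langle w\rangle$ for $w\in W$.

For $m=5,7$, the lattice has rank one over $\mathbb Z[\zeta_m]$, and $W_0$ acts by the sign character $\lambda_\sigma$. The values to be matched are $-|\tilde\lambda_\sigma^S|$ and $-\lambda_\sigma(w)$. Take $Y=-d\tilde\lambda_\sigma$.

For $m=9$, the $2$-adic species vanish because $\zeta_9$ has trace zero. The $3$-adic resolution of Lemma 2.4 consists of single orbits of sizes $9$ and $3$, so $\theta_J=0$. Take $Y=0$.

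For $m=3$, Lemma 3.3 gives $Y_0\in B(W)$ with $\mathrm{Res}\,Y_0=-dZ$. This suffices if $W=W_0$. Otherwise let $\varepsilon$ be the sign character with kernel $W_0$, and let $\psi$ be $d\theta_J$ minus the character of $Y_0$. By Lemma 3.4 it is a virtual $\mathbb Q$-representation, and by (S2) it vanishes on $W_0$. Thus $\psi\varepsilon=-\psi$. By (F2) we can write
$$\psi=\sum_i a_i\,\mathrm{Ind}_{W_i}^W(\lambda_i-\lambda_i\varepsilon)$$
with sign characters $\lambda_i$. Put
$$Y_1=\sum_i a_i\,\mathrm{Ind}_{W_i}^W(\tilde\lambda_i-\widetilde{\lambda_i\varepsilon}).$$
It has character $\psi$, and it restricts to zero on $W_0$ by Mackey's formula. Take $Y=Y_0+Y_1$.

**Step 2.** The case where $q=2$ and $J$ is non-cyclic and $2$-hypoelementary.

Write $J=R\rtimes C$ with $C=\langle c\rangle$ of odd order. Then $R=[R,C]\ne1$ and $H/R=C\rtimes W$. Let $W_0=C_W(C)$. For $S\le W_0$ let $P_S$ be its preimage in $H$, and put $P=P_{W_0}$. The hypoelementary subgroups between $J$ and $H$ are the groups $P_S\rtimes C$.

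Using (S3) for $P\trianglelefteq H$, write $\chi(N)_2=\alpha+\beta+\gamma$. Here $\alpha$ collects the types containing $R$, $\beta$ the types whose $P$-class is not fixed by $C$, and $\gamma$ the remaining types. Then
$$s_{P_S,c}(\chi(N))=s_{S,c}(\alpha),\qquad \alpha=\chi(N^R)_2-\beta^R-\gamma^R.$$
We show that each term on the right of the second equation has species given by marks.

First, $\operatorname{rank}N^R\le4$, since a finite subgroup of $\mathrm{GL}(2,\mathbb Q)$ generated by elements of odd order has odd order. So $X_6$ does not occur in $N^R$. Condition (∗) passes to $N^R$, for three reasons: elements of odd order in $H/R$ come from $C$; the normalizer of $C$ maps onto $H/R$; and $N^R$ is a direct summand of $N$ at odd primes. Induction therefore applies to $N^R$.

Second, by (S4) the restriction of $\beta^R$ to $W_0\times C$ is a combination of lattices induced from groups $W_0\times C'$ with $C'<C$. Hence $s_{S,c}(\beta^R)=0$.

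Third, the $C$-invariant part of $\gamma^R$ is a virtual permutation lattice of the $2$-group $W$. The rest comes from lattices $\mathrm{Ind}_{D\rtimes C}^{P\rtimes C}U$ with $R\not\le D$ and $U$ nontrivial irreducible. By Lemma 2.4, $[P:D]\operatorname{rank}U\le14$, so $[P:D]\le4$. The group $C$ acts nontrivially on $P/D$, since otherwise $R=[R,C]$ would act trivially. Thus $[P:D]=4$, the group $R$ is transitive on $P/D$, and $3$ divides $|C|$.

As there is no element of order $21$, it follows that $U=\mathbb Z_2[\omega]$. The $R$-invariants of the induced lattice are $U$ with trivial $W_0$-action. Their species is the constant $-1$, which is a mark function.

Steps 1 and 2, applied with $H=K$, show that all $2$-adic species of $\chi(N)$ are rational. Lemma 3.4 and (S2) show the same at odd primes.

**Step 3.** The case where $q$ is odd and $J$ is $q$-hypoelementary, possibly cyclic.

Write $J=R\rtimes C$ and $H/R=C\rtimes Q$, with $R$ and $Q$ both $q$-groups. If $Q$ centralizes $C$, then $H$ is $q$-hypoelementary.

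Otherwise (F1) gives $q=3$ and $|C|\in\{7,14\}$. An element of order $7$ centralizes any $3$-group of order at most $81$ which it normalizes. As there is no element of order $21$, we get $R=1$ and $|Q|=3$. So $H$ is $7$-hypoelementary. In both cases Lemma 2.3 gives $Y$.

**Step 4.** The case where $J$ is non-cyclic and $p$-hypoelementary with $p\ne q$.

The Sylow $p$-subgroup $R$ of $J$ is a normal Sylow subgroup of $H$, and $H/R$ is hyperelementary. The species in (1) are values of $\theta_R$. It suffices to show that $\theta_R$ is a virtual permutation character. For odd $p$ this is Lemma 3.4.

For $p=2$, the group $H/R$ is isomorphic to a hyperelementary subgroup of $G$ of odd order. Any $C_5$ or $C_7$ in it is normal, and (F1) shows that it is a $3$-group, a cyclic group or $F_{21}$. For these groups every rational-valued virtual character is a virtual permutation character. ∎

## 5. Vanishing of the class group obstruction

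Let $X$ be a finite $G$-module of order prime to $|G|$. Write $X=E/E'$ with $E$ invertible, and put $\partial X=[E]-[E']\in\mathcal C(G)$. The map $\partial$ is well defined and additive. It commutes with restriction, induction, inflation and invariants. By Roiter's lemma [CR81, 31.6], its values generate $\mathcal C(G)$.

Taking $E$ free shows that $\partial$ factors through the locally free class group $\mathrm{Cl}(\mathbb ZG)$. We use two theorems, both recalled in [KT26, §4]. Let $\mathfrak M\supset\mathbb ZG$ be a maximal order.

- (Oliver [Oli78, Theorem 5].) The kernel of $\mathrm{Cl}(\mathbb ZG)\to\mathrm{Cl}(\mathfrak M)$ maps to zero in $A(G)$.
- (Swan [Swa62, Theorem 1].) $\mathrm{Cl}(\mathfrak M)$ is the product of the class groups of the centres of the simple factors of $\mathbb QG$, where the narrow class group is taken for factors ramified at the real places.

Consequently $\partial X=0$ if $X$ is simple and belongs to a factor with trivial class group.

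**Proposition 5.1.** *Let $N$ be resolvable of rank at most $7$, and let $d\ge1$. If $d\chi(N)\in B(G)+\mathcal C(G)$, then $d\chi(N)\in B(G)$.*

*Proof.* We follow Roquette's reduction to groups whose abelian normal subgroups are cyclic. Take a counterexample with $|G|$ minimal, and put $x=d\bar\chi(N)\ne0$. For $K\trianglelefteq G$ let $\epsilon_K$ denote the operation of taking $K$-invariants. By minimality and Lemma 2.2, $x$ restricts to zero on proper subgroups, and $\epsilon_Kx=0$ for $K\ne1$.

The element $x$ is the class of $\partial X$ for a virtual module $X$. By Solomon's induction theorem, the trivial character is an integral combination of permutation characters induced from hyperelementary subgroups. Multiplying this relation by $X$ shows that $G$ is hyperelementary.

Let $\pi=\prod(1-\epsilon_K)$, the product being over the minimal normal subgroups. Then $x=\pi x$, and $\pi$ kills every class inflated from a proper quotient. We may therefore assume that $X$ is a combination of faithful simple modules.

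Suppose that $G$ has a non-cyclic abelian normal subgroup. Being hyperelementary, it then has a normal subgroup $E\simeq C_q^2$ containing a central $C_q$. As faithful simple modules exist, $E$ is not central, and $G_0=C_G(E)$ has index $q$. For a non-central subgroup $E_1<E$ of order $q$, Clifford theory gives $X=\mathrm{Ind}_{G_0}^G(X^{E_1})$. Hence $x=\mathrm{Ind}\,\epsilon_{E_1}\mathrm{Res}\,x=0$, a contradiction.

Since $G$ is supersolvable, it now has a self-centralizing cyclic normal subgroup $C_m$. Its faithful irreducible characters are induced from faithful characters of $C_m$, and their field is $\mathbb Q(\zeta_m)^{G/C_m}$. For $\varphi(m)\le6$, every subfield of $\mathbb Q(\zeta_m)$ has class number one, and only $\mathbb Q(\sqrt3)$ has larger narrow class number. Hence $G=Q_{24}$ or $m\in\{15,20,24,30\}$.

In these cases every faithful irreducible $\mathbb Q$-representation has degree at least $8$. Also $G$ has a normal Sylow subgroup $C$ of order $p$, where $p=5$ if $5\mid m$ and $p=3$ otherwise.

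The action of $G$ on $N/N^C$ is not faithful. For $p=5$, the group $C_m$ acts on it through roots of unity of $\mathbb Q(\zeta_5)$. For $p=3$, a nontrivial action of the involution of $C_m$ would give a faithful irreducible constituent. The action on $N^C$ is not faithful either. By Lemma 2.2, $x$ is a sum of two inflated classes. So $x=\pi x=0$, a contradiction. ∎

## 6. Proof of Theorem 1.4

**Step 1.** If none of $X_1,\dots,X_5$ occurs, Lemma 3.1 and Propositions 4.1 and 5.1 give $2[M]^{fl}=0$. If $X_6$ does not occur either, they give $[M]^{fl}=0$.

**Step 2.** Suppose that one of $X_1,\dots,X_5$ occurs, for $H=\langle\sigma\rangle\rtimes\langle c\rangle$. By (4),
$$s_{\langle\sigma\rangle,c}(\chi(N))=\operatorname{tr}(c\mid N^\sigma)-\operatorname{tr}(c\mid U_0).$$
For $X_1,\dots,X_4$, the last trace is a root of unity of order $4$ or $3$. For $X_5$, formula (5) shows that $c$ has exactly two eigenvalues of order $8$ on $U_0$. They are conjugate over $\mathbb Q_3$, so their sum is $\pm\sqrt{-2}$. Any remaining eigenvalue is $\pm1$. In all cases the species is irrational. By (S2), $[M]^{fl}$ has infinite order.

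**Step 3.** Suppose that $X_6$ occurs, for $H=\langle\sigma\rangle\rtimes W$. Here $W=\langle w,-1\rangle\simeq C_4\times C_2$ and $W_0=\langle w^2,-1\rangle$. The basis $(1,0,1)$, $(-1,0,1)$, $(1,1,0)$ shows that
$$\Lambda|_{W_0}\simeq\mathrm{Ind}_{\langle-1\rangle}^{W_0}(\mathrm{sign})\oplus(\text{a lattice of rank one}).\tag{6}$$
Since $X_6$ is conjugate to its dual, the regular orbit has coefficient $1$ in the element $Z$ of (3).

The lattice $N^\sigma$ contributes a virtual permutation class at $2$. So if $\chi(N)\in B(H)$, then $\chi(N(\sigma))_2$ is the class of some $Y\in B(H)$. Comparing marks gives $-Z=\mathrm{Res}^W_{W_0}(Y^{\langle\sigma\rangle})$.

Every subgroup of $W$ not contained in $W_0$ contains $w^2$. Hence the regular orbit has even coefficient in every element of $\mathrm{Res}\,B(W)$. This contradiction shows that $[M]^{fl}\ne0$, and the theorem follows. ∎

The lattice $X_6$ does give a retract rational torus. Its restriction to $W$ is $\mathrm{Ind}_{W_0}^W\Lambda$, a signed permutation lattice by (6), and the Sylow $3$-subgroup is cyclic.

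## 7. Proof of Theorem 1.5

By Theorem 1.4 we must list the resolvable $N$ of rank $6$ for which some $X_i$ occurs. We use the classification of irreducible maximal finite subgroups of $\mathrm{GL}(n,\mathbb Z)$ for $n\le6$ ([PP77]; see the list in [HY17, §4.0]).

When $V=V_4\oplus V_2$ is a $G$-decomposition with the indicated dimensions, we put $A=M\cap V_4$ and $B=M/A$. We write $G_1$ and $G_2$ for the images of $G$ on $A$ and $B$.

**Step 1.** The case where $X_1$ or $X_2$ occurs and spans a $G$-stable subspace $V_4$.

Let $\sigma$ have order $5$. The group $G_1$ is one of the six subgroups of $\mathrm{Aut}(J_5)$ in Theorem 1.2. Conversely, for these groups $\lambda_\sigma$ has order $4$. At primes other than $5$, averaging over $\langle\sigma\rangle$ splits $M$ as $A\oplus B$. So $N$ is always resolvable. The split lattices are counted in Step 7.

The group $\mathrm{Ext}^1_G(B,A)$ embeds in the group of maps
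$$B\to H^1(\langle\sigma\rangle,A)\simeq\mathbb F_5(\lambda_\sigma^{-1})$$
which are equivariant for the normalizer of $\langle\sigma\rangle$. Equality holds if $\langle\sigma\rangle$ is normal. If $G_1\supset A_5$, then $G$ contains an $A_5$ acting trivially on $B$. Its involutions normalizing $\langle\sigma\rangle$ have $\lambda_\sigma=-1$, so the extension group vanishes.

For the other three groups $G_1$, a nonzero map exists exactly when $B\otimes\mathbb Q_5=\lambda_\sigma\oplus\lambda_\sigma^{-1}$. Then $G\simeq G_1$ and $B\simeq\mathbb Z[i]$. The units of $\mathbb Z[i]$ permute the four nonzero extension classes transitively. This gives $3$ classes.

**Step 2.** The remaining cases where $X_1$ or $X_2$ occurs.

Now $[V,\sigma]$ lies in an irreducible $G$-constituent of dimension $5$ or $6$. Consider an irreducible maximal group of one of these degrees and of order divisible by $5$. Except for three groups $C_2\times S_5$ of degree $6$, it contains a Weyl group of type $\mathsf A_n$, $\mathsf D_n$ or $\mathsf E_6$ whose root lattice has index prime to $5$. By Sylow's theorem we may put $\sigma$ in a parabolic subgroup $W(\mathsf A_4)$. Then $(M\cap[V,\sigma])_5=(I_5)_5$, the normalizer acts through $\pm F_{20}$, and $\lambda_\sigma^2=1$.

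So $G$ lies in one of the three exceptional groups. Since $C_2\times F_{20}$ is reducible in degree $6$, the group $G$ is $C_2\times S_5$ or one of its two subgroups $S_5$.

On $\Omega^\sigma$ a normalizing $4$-cycle has eigenvalues $\pm i$. If $\lambda_\sigma^2=1$, the extension computation of Step 1 for $F_{20}$ would split off $\Omega^\sigma$ at $5$. This would give $|\widehat H^0(\langle\sigma\rangle,\Omega)|=25$. But the sequence
$$0\to\Omega\to\textstyle\bigwedge^2\mathbb Z^5\to I_5\to0$$
has $\langle\sigma\rangle$-free middle term, so this order is $5$. The same argument applies to the dual. Hence (∗) fails for $\Omega$, $\Omega_0$ and their duals.

The lattices $\Omega$, $\Omega_0$, $\Omega_0^\circ$ have determinants $5^3$, $2^25^3$, $2^{-2}5^{-3}$ and are pairwise non-similar. They are therefore the three exceptional lattices. Only resolvability at $2$ remains to be decided.

At $2$, the lattice $\Omega$ is a summand of the signed permutation lattice $\bigwedge^2\mathbb Z^5$. So $N=\Omega$ gives $3$ classes.

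Over $S_4$ we have $\Omega=\bigwedge^2\mathbb Z^4$, and $\Omega_0$ consists of the vectors with even coordinate sum. Let $K=C_2^2\trianglelefteq S_4$, $t=(34)$ and $u=e_{12}+e_{13}$, so that $tu=e_{12}+e_{14}$. The vectors $(1+g)u$ and $(1+g)tu$ for $1\ne g\in K$ generate the lattice spanned by
$$e_{12}\pm e_{34},\qquad e_{13}\pm e_{24},\qquad e_{14}\pm e_{23}.$$
So $u$ and $tu$ generate $\Omega_0$ over $\mathbb ZK$. As $\Omega^K=0$, comparing ranks gives
$$\Omega_0=\mathbb ZKu\oplus\mathbb ZKtu\simeq J_4\oplus J_4.$$
Thus $\Omega_0$ is induced from the resolvable $K$-lattice $J_4$ over each of $\langle K,t\rangle$ and $\langle K,-t\rangle$. By Theorem 1.1, $\Omega_0$ is not resolvable over $K\times\{\pm1\}$, and $\Omega_0^\circ$ is not resolvable over $K$. This gives $2$ further classes.

**Step 3.** The case where $X_3$ or $X_4$ occurs.

The group $F_{21}$ preserves a unique quadratic form up to scalars. So $G$ lies in a unique maximal group, and conjugacy is decided there. For $X_3=J_7$ this group is $C_2\times S_7$. For $X_4$ it is $C_2\times\mathrm{PGL}(2,7)$.

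At $2$ and $3$, the lattice $J_7$ is a summand of a signed permutation lattice, so all its groups qualify. The subgroups of $S_7$ containing $F_{21}$ are $F_{21}$, $F_{42}$, $\mathrm{PSL}(2,7)$, $A_7$ and $S_7$, up to conjugacy. They are the projections of $2+3+2+2+3=12$ classes in $C_2\times S_7$.

For $X_4$, the $5$ groups between $F_{21}$ and $C_2\times F_{42}$ qualify, because $X_4$ agrees with $X_3$ at $2$. Every other group contains $\mathrm{PSL}(2,7)$, acting through its representation of degree $3$ over $\mathbb Q(\sqrt{-7})$. As $2$ splits in this field, $N_2=N'\oplus N'^\circ$ with $N'/2N'$ faithful and irreducible of dimension $3$.

The $\mathbb Z_2$-lattices in the irreducible representation of degree $3$ of $A_4$ are $\mathbb Z_2^3$, $I_4$ and $J_4$. The first is not faithful modulo $2$. So $N_2\simeq I_4\oplus J_4$ over $C_2^2$, which is not resolvable by Theorem 1.1.

**Step 4.** A central involution.

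Suppose that $X_5$ or $X_6$ occurs for $H\le G$. Let $w\in H$ have order $4$, and put $z=w^2$. Then $z=-1$ on an $H$-irreducible subspace $V_4$, and $z=1$ on its complement $V_2$.

*Claim. If $-1$ is the only involution in the image of $C_G(z)$ on $V_4$, then $z$ is central in $G$.*

The hypothesis implies that $z$ commutes with no other conjugate of itself. By Glauberman's $Z^*$-theorem [Gla66], $z$ is central modulo the largest normal subgroup $O$ of odd order. Suppose that $z$ is not central. Then it does not centralize $O$, so by coprime action it does not centralize the Fitting subgroup of $O$. Choose a minimal $R\trianglelefteq G$ of odd prime power order which $z$ does not centralize.

Since $V_4$ and $V_2$ are not $G$-stable and $[V,R]$ has even dimension, we have $[V,R]=V$. It follows that $V$ is $G$-irreducible and that $R$ is not a $5$-group. If $R$ were cyclic, then $4\nmid|\mathrm{Aut}R|$, and $z=w^2$ would centralize it. So $R$ is a non-cyclic $3$-group. By Clifford theory, either $V|_R$ has three isotypic components of dimension $2$, or it is irreducible.

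In the first case $z$ preserves all three components. The element $w$ preserves one of them and normalizes a $C_3$ there, so $z=1$ on it. Then $z=-1$ on the other two, and $z$ centralizes $R$.

In the second case, the $3$-adic resolution of Lemma 2.4 over $R$ consists of single orbits of sizes $9$ and $3$. The stabilizer $R'$ of the smaller orbit is determined by $\chi(N)_3$, so it is normal in $G$. By minimality $z$ centralizes $R'$. Being a square, it also centralizes $R/R'$, and hence $R$. Both cases are contradictory, and the claim follows.

**Step 5.** The case where $X_5$ occurs.

Let $c\in H$ have order $8$, so that $z=c^4$. Over a Sylow $2$-subgroup of $C_G(z)$ containing $c$, Lemma 2.4 gives $\operatorname{rank}E_1\le6$. Hence $z$ acts trivially on $E_1$, and $(N/N^z)_2\simeq E_0/E_0^z$ is a signed permutation lattice. At odd primes $N/N^z$ is a summand of $N$. So $N/N^z$ is resolvable over $C_G(z)$.

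By Theorem 1.2, $C_G(z)$ acts on $V_4$ through $C_3\rtimes C_8$. By Step 4, $z$ is central and $G_1=C_3\rtimes C_8$.

Suppose that $M$ is not split. Formula (2) applies to $G$. The module $A/2A\simeq\mathbb Z[\zeta_{12}]/2$ is uniserial, and both its factors are the absolutely simple $\mathbb F_2S_3$-module of dimension $2$. So the extension class is the unique isomorphism of $B/2B$ onto the socle. In particular $3$ divides $|G_2|$, and the kernel of $G\to G_1$ acts on $B$ through $\pm1$.

If this kernel is trivial, then $B=I_3$ or $J_3$. Both choices qualify, since all Sylow subgroups are cyclic. Otherwise $-1\in G$. The nonzero extensions of $\mathbb Z[\omega]$ by $\mathbb Z[\omega]\otimes\mathbb Z[i]$ over $\langle\sigma,c^2\rangle$ form one orbit under $\omega$. So $M\simeq\Lambda\oplus\Lambda$ over $\langle c^2,-1\rangle\simeq C_4\times C_2$, which Theorem 1.1 excludes. This gives $2$ non-split classes.

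**Step 6.** The case $M=X_6$.

Write $X_6=\{(a,b,c)\in\mathbb Z[\omega]^3\mid a+b+c\equiv0\bmod2\}$. The group $C_G(z)$ preserves the projections $\mathbb Z[\omega]^2$ and $\mathbb Z[\omega]$, and their $H$-invariant forms, which are unique up to scalars. So it lies in $(D_6\wr C_2)\times D_6$. The congruence forces the three $D_6$-components of each element to agree up to sign. Hence
$$C_G(z)\le\langle\omega,\mathrm{conj}\rangle\otimes(D_4\times C_2).$$

If $C_G(z)\ne H$, it contains a subgroup of $1\otimes(D_4\times C_2)$ of order $8$ containing $\langle\varrho^2,-1\rangle$. This subgroup is $C_4\times C_2$ or $C_2^3$, and $\Lambda$ is indecomposable over it. Theorem 1.1 excludes this. So $C_G(z)=H$, and $G=H$ by Step 4. This gives $1$ class.

**Step 7.** The split lattices.

It remains to count the subdirect products $G\le G_1\times G_2$, with $G_1$ as in Theorem 1.2 and $G_2\le\mathrm{GL}(2,\mathbb Z)$. All of them qualify, because $[M]^{fl}=[A]^{fl}$.

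Let $s(Q)$ be the number of $\mathrm{GL}(2,\mathbb Z)$-classes of finite subgroups $G_2$ equipped with a surjection onto $Q$. Inspection of the thirteen groups gives:

| $Q$ | Groups $G_2$ | $s(Q)$ |
|---|---|---|
| $1$ | all | $13$ |
| $C_2$ | $C_2$ (three), $C_2^2$ (two), $C_4$, $D_4$, $S_3$ (two), $C_6$, $D_6$ | $3+4+1+3+2+1+3=17$ |
| $C_2^2$ | $C_2^2$ (two), $D_4$, $D_6$ | $6+6+6=18$ |
| $C_4$ | $C_4$ | $1$ |
| $S_3$ | $S_3$ (two), $D_6$ | $3$ |

No other common quotient of $G_1$ and $G_2$ exists. The normalizer of $G_1$ makes no further identifications. For the six groups on $J_5$ it acts by inner automorphisms. For $C_3\rtimes C_8$, each relevant $G_2$ has only one class of surjections onto $C_4$ or $S_3$.

By Goursat's lemma we sum $s(G_1/K)$ over $K\trianglelefteq G_1$:
$$\begin{aligned}
F_{20}&:\ 13+17+1=31, & C_2\times F_{20}&:\ 13+3\cdot17+18+2=84,\\
S_5&:\ 13+17=30, & C_2\times S_5&:\ 13+3\cdot17+18=82,\\
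C_3\rtimes C_8&:\ 13+17+1+3=34.
\end{aligned}$$
This gives $322$ split classes. Adding $3+3+2+12+5+2+1=28$ gives $350$. The orders of the flabby classes follow from Theorem 1.4. ∎

## 8. Proof of Proposition 1.6

The torus with character lattice $X_1\oplus X_2$ is stably rational by [HY17, Theorem 1.27 (vi)], although $X_1$ occurs.

For the other implication let $G=Q_{24}$, which contains none of the groups of Table 1. The lattice $N_0=\mathrm{Ind}_{C_6}^G\mathbb Z[\omega]$ has rank $8$, and $\chi(N_0)\in B(G)$ by Theorem 1.1. It belongs to the definite quaternion factor of $\mathbb QG$ with centre $\mathbb Q(\sqrt3)$.

Choose $N\subset N_0$ such that $X=N_0/N$ is simple of characteristic $11$. Then $N$ is locally isomorphic to $N_0$, so it is resolvable, and $\chi(N)=\chi(N_0)-\partial X$.

Let $\mathfrak O$ be a maximal order of the quaternion factor containing the image of $\mathbb ZG$. The functor $E\mapsto(\mathfrak O\otimes_{\mathbb ZG}E)/\mathrm{torsion}$ sends $\mathbb Z[G/H]$ to zero for $H\ne1$. So it sends all permutation lattices to free modules. It sends $\partial X$, up to sign, to the narrow class of one of the primes $(1\pm2\sqrt3)$.

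This class is nontrivial, since $1\pm2\sqrt3$ has norm $-11$ and $\mathbb Z[\sqrt3]$ has no unit of norm $-1$. Hence $\chi(N)\notin B(G)$, and the torus with character lattice $N^\circ$ is retract but not stably rational. ∎

## References

- [Ben91] D. J. Benson, *Representations and Cohomology I*, Cambridge Univ. Press, 1991.
- [Bro85] M. Broué, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, *Proc. Amer. Math. Soc.* 93 (1985), 401–408.
- [CR81] C. W. Curtis, I. Reiner, *Methods of Representation Theory I*, Wiley, 1981.
- [Dre69] A. Dress, A characterisation of solvable groups, *Math. Z.* 110 (1969), 213–217.
- [Dre75] A. Dress, The permutation class group of a finite group, *J. Pure Appl. Algebra* 6 (1975), 1–12.
- [EM75] S. Endo, T. Miyata, On a classification of the function fields of algebraic tori, *Nagoya Math. J.* 56 (1975), 85–104.
- [Gla66] G. Glauberman, Central elements in core-free groups, *J. Algebra* 4 (1966), 403–420.
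- [HY17] A. Hoshi, A. Yamasaki, Rationality problem for algebraic tori, *Mem. Amer. Math. Soc.* 248 (2017), no. 1176; arXiv:1210.4525.
- [KT26] A. Kresch, Yu. Tschinkel, Effective detection of stably permutation modules over finite groups, arXiv:2612.49039.
- [Lem15] N. Lemire, Four-dimensional algebraic tori, arXiv:1511.00315.
- [Oli78] R. Oliver, $G$-actions on disks and permutation representations, *J. Algebra* 50 (1978), 44–62.
- [PP77] W. Plesken, M. Pohst, On maximal finite irreducible subgroups of $\mathrm{GL}(n,\mathbb Z)$, I, II, *Math. Comp.* 31 (1977), 536–573.
- [Ser07] J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in *Group Representation Theory*, EPFL Press, 2007, 405–450.
- [Swa62] R. G. Swan, Projective modules over group rings and maximal orders, *Ann. of Math.* 76 (1962), 55–61.
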